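\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title[Isomonodromic deformations of CMC surfaces]{The first variation of the
associated family along isomonodromic deformations of compact CMC surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact constant mean curvature (CMC) surface in $S^3$ carries a family of flat
$\SL(2,\C)$-connections $\nabla^\lambda$, $\lambda\in\C^*$. S.~Heller showed that a
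deformation which fixes their gauge classes also fixes the conformal type and the
Hopf differential, provided that the umbilics are simple. We give a short proof,
based on a $2\times2$ matrix computation and the standard estimate for $\dbar$ on
vector fields. It requires no assumption on the umbilics or on the genus.
\end{abstract}

\maketitle

\section{Introduction}

The integrable systems approach to CMC surfaces replaces an immersion by its
associated family $\nabla^\lambda$ of flat connections \cite{H,B}. For a compact
surface one may ask how much of the geometry is remembered by the gauge classes
$[\nabla^\lambda]$ alone. Hitchin \cite{H} recovered the conformal type of a torus
from them. For genus $g\geq2$ and simple umbilics, Heller \cite[Theorem~3]{He2}
proved that the conformal type and the Hopf differential $Q$ do not change in a
family of CMC surfaces with constant $[\nabla^\lambda]$. His proof passes to the
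double cover on which $\sqrt Q$ is defined, and reads off periods of $\sqrt Q$ from
the WKB asymptotics of the monodromy along suitable curves. A lemma of Forni
\cite{For} provides enough such curves, and a Moser argument shows that the periods
determine $Q$ locally. More recently, Hu, Shi and Zuo \cite{HSZ} obtained the
constancy of spectral periods in a different setting, that of holomorphic
isomonodromic deformations of Higgs bundles.

In this note we prove Heller's theorem by differentiating the connections along the
deformation. If $[\nabla^\lambda]$ is constant, the derivative is an infinitesimal
gauge transformation. The upper right entry of this gauge transformation is a vector
field, and it solves a Beltrami equation with coefficient of order $\lambda$. After
rescaling it therefore converges as $\lambda\to0$, and the flow of the limit
identifies both the complex structures and the Hopf differentials. No covering,
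asymptotic analysis of ordinary differential equations, or information about
trajectories of $Q$ is needed. Since we never divide by $Q$, its zeros are irrelevant.

The argument is modelled on the classical fact that a complex projective structure
is locally determined by its monodromy, due to Hejhal \cite{Hej}, Earle \cite{Ea}
and Hubbard \cite{Hub}. Indeed, for small $\lambda$ the connection $\nabla^\lambda$
defines such a structure; Silva and Gothen \cite{SG} describe this construction,
with its Beltrami coefficient, for $\SL(2,\mathbb R)$-Higgs bundles. None of these
results is used below. The last step, the integration of a time-dependent vector
field, is Moser's trick, as in \cite{He2}.

\section{The associated family and its first variation}

Let $M$ be a compact connected oriented surface and $f\colon M\to S^3$ a CMC
immersion. Denote by $J$ the induced complex structure, by $K$ the canonical bundle,
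and by $Q\in H^0(K^2)$ the Hopf differential, normalized as in \cite{He2}. The
associated family consists of the flat connections
\begin{equation}\label{family}
\nabla^\lambda=D+\begin{pmatrix}0&\lambda^{-1}\theta+\beta\\
\gamma+\lambda\delta&0\end{pmatrix},\qquad\lambda\in\C^*,
\end{equation}
on $V=S^*\oplus S$, where $S$ is a spin bundle; see \cite{H,B,He1} and
\cite[(2.2)]{He2}. They are unitary for $|\lambda|=1$. The terms have the following
properties.
\begin{itemize}
\item $\theta\in\Omega^{1,0}(S^{-2})$ vanishes nowhere. Thus
$\theta\colon TM\to S^{-2}$ is a real isomorphism, and $\theta\circ J=i\theta$.
\item $\gamma\in\Omega^{1,0}(S^2)$, and the symmetric product $q:=\theta\gamma$
equals $-\frac i4Q$.
\item $\beta\in\Omega^{0,1}(S^{-2})$ and $\delta\in\Omega^{0,1}(S^2)$. Their values
will not matter.
\item $D$ is the diagonal connection given by the spin connection of the induced
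metric. We also write $D=\partial+\dbar$ for the connection on any power of $S$.
\end{itemize}
We use $\theta$ to identify $S^{-2}$ with $K^{-1}$. Then $\theta=1$ and $\gamma=q$,
and $\dbar$ is the usual holomorphic structure of $K^{-1}$.

\subsection{Isomonodromic variations}
From now on, $f_t$ is a smooth family of CMC immersions, with $t$ in an interval
$I\ni0$. We identify the bundles $S_t$ with a fixed smooth line bundle $S$, so that
all terms in \eqref{family} depend smoothly on $t$. A dot denotes the
$t$-derivative. The type decomposition and the identification $S^{-2}=K^{-1}$ are
applied after differentiating, and refer to the time under consideration.

\begin{Lem}\label{exact}
Let $\lambda\in\C^*$ be such that $[\nabla_t^\lambda]$ is independent of $t$. Then at
each time there is a trace-free $\xi\in\Gamma(\End V)$ with
$\dot\nabla^\lambda=d^{\nabla^\lambda}\xi$.
\end{Lem}

\begin{proof}
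Fix a time $s$, and let $\rho_t$ be the monodromy of $\nabla^\lambda_t$ at a point
$p$. The condition $\rho_th=h\rho_s$ on $h\in\End V_p$ is a finite linear system
depending smoothly on $t$. It has constant rank, because the $\rho_t$ are conjugate.
Hence, for $t$ near $s$, it has a smooth solution $h_t$ with $h_s=\Id$. Parallel
transport extends $h_t$ to a smooth family $g_t\in\Gamma(\End V)$ with
$\nabla_t^\lambda\circ g_t=g_t\circ\nabla_s^\lambda$ and $g_s=\Id$. Differentiating
at $s$ gives $\dot\nabla^\lambda=-d^{\nabla^\lambda}\dot g$. As $\dot\nabla^\lambda$
is trace-free, we can take for $\xi$ the trace-free part of $-\dot g$.
\end{proof}

\subsection{The limit $\lambda\to0$}
Let $\Hol=H^0(K^{-1})$ be the space of holomorphic vector fields. Its dimension is
$3$, $1$ or $0$ for genus $0$, $1$ or $\geq2$. Orthogonality refers to the $L^2$
product of the induced metric, and $\|\cdot\|_k$ is the Sobolev norm of order $k$.
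We need two textbook facts about sections $b$ of $K^{-1}$.
\begin{enumerate}
\item[(E1)] For each $k\geq0$ there is a constant $N_k$ with
$\|b\|_{k+1}\leq N_k\|\dbar b\|_k$ for all $b\perp\Hol$.
\item[(E2)] If $b_t\perp\Hol_t$ and $\dbar_tb_t$ is smooth in $t$, then $b_t$ is
smooth in $t$.
\end{enumerate}
Both follow from $b=G\dbar^*\dbar b$, where $G$ is the Green operator of
$\dbar^*\dbar$. This operator gains two derivatives, and it depends smoothly on $t$
because $\dim\Hol_t$ is constant; see \cite[\S7.1]{K}.

\begin{Pro}\label{limit}
Let $\Lambda\subset\C^*$ accumulate at $0$, and let $[\nabla_t^\lambda]$ be
independent of $t$ for each $\lambda\in\Lambda$. Then at each time there are a
smooth function $a$ and a smooth section $b\perp\Hol$ of $K^{-1}$ such that
\begin{equation}\label{variation}
\dot\theta=Db-2a\theta,\qquad \dot\gamma=D(qb)+2a\gamma .
\end{equation}
\end{Pro}

\begin{proof}
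For $\lambda\in\Lambda$ take $\xi$ from Lemma \ref{exact}, and write
\[
\xi=\begin{pmatrix}a&\lambda^{-1}b\\ c&-a\end{pmatrix},\quad
B=\theta+\lambda\beta,\quad C=\gamma+\lambda\delta,\quad
\dot D=\diag(\alpha,-\alpha).
\]
Here $a,b,c$ depend on $\lambda$, while $\alpha$ does not. The entries of
$\dot\nabla^\lambda=d^{\nabla^\lambda}\xi$ are
\begin{equation}\label{entries}
\dot B=Db-2aB,\qquad
\lambda\alpha=\lambda\,da+cB-bC,\qquad
\dot C=Dc+2aC.
\end{equation}
The $(1,0)$-parts of the first two equations express $a$ and $c$ in terms of $b$:
\begin{equation}\label{ac}
2a=\partial b-\dot B^{1,0},\qquad c=qb+\lambda(\alpha^{1,0}-\partial a).
\end{equation}
Inserting $a$ into the $(0,1)$-part of the first equation gives
\begin{equation}\label{beltrami}
\dbar b-\lambda\beta\,\partial b=\dot B^{0,1}-\lambda\beta\dot B^{1,0}.
\end{equation}
The right hand side is a polynomial in $\lambda$ with smooth coefficients and
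constant term $\dot\theta^{0,1}$. For each $k$ and all sufficiently small
$\lambda$, the term $\lambda\beta\,\partial b$ can be absorbed in (E1), so that
\begin{equation}\label{estimate}
\|b\|_{k+1}\leq2N_k\|\dbar b-\lambda\beta\,\partial b\|_k
\qquad\text{if } b\perp\Hol .
\end{equation}

For small $\lambda$ we may assume $b\perp\Hol$. In genus $\geq2$ there is nothing
to prove. In genus $0$ or $1$ the monodromy is trivial or abelian, respectively, so
the $\nabla^\lambda$-parallel trace-free endomorphisms form a space of dimension at
least $\dim\Hol$. They satisfy \eqref{ac} and \eqref{beltrami} with $\dot B$ and
$\alpha$ replaced by $0$. By \eqref{estimate} and \eqref{ac}, such an endomorphism
vanishes if its entry $b$ is orthogonal to $\Hol$. Projecting this entry to $\Hol$
is thus injective, hence onto, and we can correct $\xi$ by a parallel endomorphism.

Now let $\lambda\to0$ in $\Lambda$. By \eqref{beltrami} and \eqref{estimate}, $b$
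stays bounded in every Sobolev norm. So \eqref{beltrami} gives
$\dbar b\to\dot\theta^{0,1}$, and (E1) shows that $b$ is Cauchy in every Sobolev
norm. Thus $b$ converges in $C^\infty$. By \eqref{ac}, $a$ converges as well, and
$c-qb\to0$. The limits of the first and third equation in \eqref{entries} are
\eqref{variation}.
\end{proof}

\section{The conformal type and the Hopf differential}

The equations \eqref{variation} say that, to first order, $J$ and $Q$ are only moved
by a diffeomorphism.

\begin{Lem}\label{lie}
Suppose that \eqref{variation} holds, and let $X$ be the real vector field with
$\theta(X)=b$. Then $\dot J=\Lie_XJ$ and $\dot Q=\Lie_XQ$.
\end{Lem}

\begin{proof}
Choose a local holomorphic coordinate $z$ at the given time. Trivialize $S^{-2}$ and
$S^2$, for all $t$, by the dual frames $\partial_z$ and $dz$. Then $\theta_t$ and
$\gamma_t$ become ordinary $1$-forms. At the given time $\theta=dz$ and
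$\gamma=q\,dz$ are closed, since $q$ is holomorphic. Cartan's formula yields
$\Lie_X\theta=db$ and $\Lie_X\gamma=d(qb)$. Moreover $D=d+\kappa\,dz$ on $S^{-2}$
and $D=d-\kappa\,dz$ on $S^2$, for some function $\kappa$. With $u=\kappa b-2a$,
the equations \eqref{variation} read
\[
(\partial_t-\Lie_X)\theta=u\theta,\qquad(\partial_t-\Lie_X)\gamma=-u\gamma .
\]
The derivation $\partial_t-\Lie_X$ therefore annihilates $Q=4i\theta\gamma$.
Applying it to $\theta\circ J=i\theta$ gives $\theta\circ(\dot J-\Lie_XJ)=0$, and
$\theta$ is injective on $TM$.
\end{proof}

\subsection{Isomonodromic families of CMC surfaces}
We can now prove \cite[Theorem~3]{He2}, with its hypothesis on the umbilics removed.

\begin{The}\label{Main}
Consider a smooth family $f_t\colon M\to S^3$, $t\in I$, of CMC immersions of a
compact oriented surface. Suppose that the gauge class of $\nabla_t^\lambda$ is
independent of $t$ for generic $\lambda\in\C^*$, or merely for all $\lambda$ in a
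set accumulating at $0$. Then there is a smooth family of diffeomorphisms $\phi_t$
of $M$ with $\phi_0=\Id$ and
\[
\phi_t^*J_t=J_0,\qquad\phi_t^*Q_t=Q_0\qquad\text{for all }t\in I.
\]
\end{The}

\begin{proof}
We may assume that $M$ is connected. For each $t$ let $b_t\perp\Hol_t$ be given by
Proposition \ref{limit}. The $(0,1)$-part of the first equation in
\eqref{variation} is $\dbar_tb_t=\dot\theta_t^{0,1}$. By (E2), the vector field
$X_t=\theta_t^{-1}(b_t)$ is smooth in $t$. Since $M$ is compact, the flow $\phi_t$
of $-X_t$ exists on all of $I$. For $T=J$ and $T=Q$, Lemma \ref{lie} gives
\[
\frac{d}{dt}\,\phi_t^*T_t=\phi_t^*\big(\dot T_t-\Lie_{X_t}T_t\big)=0.\qedhere
\]
\end{proof}

\begin{Rem}
The word ``generic'' may also be read as allowing a dense set of $\lambda$ which
depends on $t$. This implies the hypothesis used above. Indeed, by continuity the
traces of the monodromies $\rho_t^\lambda$ are then independent of $t$ for all
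$\lambda$, and they are holomorphic in $\lambda$. Semisimple representations with
equal traces are conjugate. So it suffices to see that all $\rho_t^\lambda$ are
semisimple for $\lambda$ outside a fixed discrete subset of $\C^*$.

If the trace of some commutator is not identically $2$, then $\rho^\lambda_t$ is
irreducible wherever this trace differs from $2$. Otherwise all commutators have
trivial monodromy for $|\lambda|=1$, by unitarity, and hence for all $\lambda$. In
this abelian case, if the squared trace of some loop is not identically $4$, then
$\rho^\lambda_t$ is diagonalizable wherever it differs from $4$. If there is no such
loop, unitarity shows in the same way that $\rho_t^\lambda$ takes values in
$\{\pm\Id\}$.
\end{Rem}

\begin{Rem}
The proof of Theorem \ref{Main} uses only the flatness of the connections
\eqref{family} and the properties listed there. The closing conditions of the
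immersion do not enter. It therefore also covers the CMC surfaces with periods, and
those in $\mathbb R^3$ and $\mathbb H^3$, which are mentioned in \cite{He2}.
\end{Rem}

\end{document}
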